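\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theorema}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\begin{document}
\title{Three radially distributed values: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bergweiler and Eremenko proved that three distinct rays can carry, respectively, the zeros, $1$-points and poles of a transcendental meromorphic function exactly when they are equally spaced. We give a short proof of this theorem and of its normal family analogue, based on Montel's theorem, the maximum principle and the triangle inequality. We also shorten the proof of their description of all such functions.
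\end{abstract}

\section{Introduction and results}\label{intro}
The subject begins with a theorem about entire functions. All rays in this paper start at the origin.
\begin{theorema}
An entire function whose zeros are confined to one ray, and whose $1$-points are confined to another, is a polynomial.
\end{theorema}
The finite order case goes back to Biernacki~\cite{Biernacki} and Milloux~\cite{Milloux}, and Edrei~\cite{Edrei} showed that the order is always finite. Bergweiler and Eremenko found a version for normal families~\cite{BE2019} and then turned to meromorphic functions~\cite{BE2021}. As they observed, the Airy function shows that Theorem~A fails once poles are admitted on a third ray. Throughout, $\omega=e^{2\pi i/3}$.
\begin{example}\label{airy}
The zeros, $1$-points and poles of
\[
f(z)=-\overline{\omega}\,\frac{\Ai(\omega z)}{\Ai(\overline{\omega}z)}
\]
have arguments $\pi/3$, $\pi$ and $-\pi/3$, respectively.
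\end{example}
The main theorem of~\cite{BE2021} says that the angles in this example are the only possible ones. We state it together with its normal family analogue. Let $L_0$, $L_1$ and $L_\infty$ be three distinct rays.
\begin{theorem}\label{main}
The rays $L_0$, $L_1$, $L_\infty$ are equally spaced if and only if there is a transcendental meromorphic function in $\C$ which, for each $a\in\{0,1,\infty\}$, has only finitely many $a$-points outside~$L_a$.
\end{theorem}
\begin{theorem}\label{normal}
Let $A=\{z\colon r<|z|<R\}$, where $0\leq r<R\leq\infty$. Denote by $\F$ the set of meromorphic functions in $A$ whose $a$-points lie on $L_a$ for each $a\in\{0,1,\infty\}$. Then the rays are equally spaced if and only if $\F$ fails to be normal.
\end{theorem}
Our aim is a simpler proof of these theorems. We keep the outline of~\cite{BE2021}. A non-normal sequence produces harmonic functions to which the reflection principle applies, and functions of small order are excluded by looking at Taylor coefficients, an idea credited there to Nazarov. Each of these two parts has a technical core, and we replace both.

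The first is a bound for $\log|f|$ across a line carrying the $1$-points of a zero-free function. In~\cite{BE2021} it is obtained by harmonic measure estimates from a description of non-normal sequences given in~\cite{BE2019,BE2020}, which in turn depends on a quantitative extension of Zalcman's lemma. We prove such a bound directly (Lemma~\ref{bound}): the logarithmic derivative grows at most like a negative power of the distance to the line, and the maximum principle removes this growth. What we need about non-normal sequences is then a corollary.

The second is a result on the arguments of three geometric progressions, proved in \cite[Lemmas~3.1--3.3]{BE2021} by averaging and a distinction of cases. We use instead a consequence of the triangle inequality (Lemma~\ref{triangle}), after which a single mean value suffices.

The proofs of Theorems~\ref{main} and~\ref{normal} are contained in Sections~\ref{sec2} and~\ref{sec3}. They use only textbook function theory and, for the example, standard properties of~$\Ai$. Section~\ref{sec4} is a supplement. There we prove the remaining theorem of~\cite{BE2021}, which describes the functions in question through the Schwarzian derivative $S(f)=(f''/f')'-\frac12(f''/f')^2$. We rotate the rays into a fixed position; see Remark~\ref{rotation}.
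\begin{theorem}\label{class}
For a transcendental meromorphic function $f$ in $\C$ the following are equivalent.
\begin{itemize}
\item[$(a)$] There are distinct $a_1,a_2,a_3\in\C\cup\{\infty\}$ such that, for each $j$, only finitely many $a_j$-points of $f$ lie outside the ray $\omega^j[0,\infty)$.
\item[$(b)$] $S(f)(z)=zR(z^3)$ for a real rational function $R$ with $0<R(\infty)<\infty$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem~\ref{normal}}\label{sec2}
\begin{proof}[Verification of Example~\ref{airy}]
The function $\Ai$ has only negative zeros and satisfies $\Ai(z)+\omega\Ai(\omega z)+\overline{\omega}\Ai(\overline{\omega}z)=0$. Moreover, $\Ai(t)\to0$ and $|\Ai(\omega^{\pm1}t)|\to\infty$ as $t\to+\infty$; see \cite[\S\S 9.2, 9.7, 9.9]{DLMF}. Hence $f(z)-1=\omega\Ai(z)/\Ai(\overline{\omega}z)$, and the zeros, $1$-points and poles are located as claimed. We also see that
\begin{equation}\label{airylim}
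f(\overline{\omega}t)\to0\quad\text{and}\quad f(\omega t)\to\infty\quad\text{as } t\to+\infty.
\end{equation}
In particular, $f$ is transcendental.
\end{proof}

The first lemma is Landau's classical inequality \cite[Section~6.6]{Hayman}. Since the constant does not matter to us, it can be read off from Montel's theorem by the familiar device of taking roots.
\begin{lemma}\label{landau}
There exists $B\in\N$ such that every holomorphic function $f$ omitting $0$ and $1$ in the disk with center $z$ and radius $d$ satisfies
\[
\left|\frac{f'(z)}{f(z)}\right|\leq\frac{B}{d}\left(1+\bigl|\log|f(z)|\bigr|\right).
\]
\end{lemma}
\begin{proof}
We may take $z=0$ and $d=1$. Let $n$ be the integer part of $1+|\log|f(0)||$ and let $g$ be a branch of $f^{1/n}$. Then $g$ omits $0$ and $1$, and $1/e<|g(0)|<e$. By Montel's theorem the functions with these properties are locally uniformly bounded. So $|g'(0)/g(0)|\leq B$ with an absolute constant $B$. Finally, $f'/f=ng'/g$.
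\end{proof}

The rays cut $A$ into three open sectors. As in~\cite{BE2021}, we write $S_a$ for the one which is not adjacent to $L_a$, and $T_a$ for the union of the other two with $L_a\cap A$. Let $\G$ be the family of zero-free holomorphic functions in $T_1$ whose $1$-points lie on~$L_1$. Fix $\xi_0\in S_0$ and $\xi_\infty\in S_\infty$, and for $f\in\G$ put
\[
V(z)=1+\bigl|\log|f(z)|\bigr|\quad\text{and}\quad M(f)=V(\xi_0)+V(\xi_\infty).
\]
\begin{lemma}\label{bound}
The functions $\log|f|/M(f)$, $f\in\G$, are locally uniformly bounded in~$T_1$.
\end{lemma}
\begin{proof}
Write $M=M(f)$. The constants $C_j$ below do not depend on~$f$. The function $V$ is locally Lipschitz, and Lemma~\ref{landau} shows that the derivative of $\log V$ along a path in $S_0\cup S_\infty$, with respect to arc length, is at most $B/d(z)$ in modulus. Here $d(z)$ is the distance from $z$ to the boundary of $S_0\cup S_\infty$. Integrating from $\xi_0$ or $\xi_\infty$, we find that $V/M$ is locally uniformly bounded in $S_0\cup S_\infty$.

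Now consider a point of $L_1\cap A$. After an affine change of variable this point is $0$, the disk $|z|<3$ lies in $T_1$, and $L_1$ meets the disk in $(-3,3)$. Let $z=x+iy$ with $|x|\leq1$ and $0<|y|\leq1$. Then $d(z)=|y|$ and $V(x\pm i)\leq C_1M$. Integrating vertically from $x\pm i$ to $z$ gives $V(z)\leq C_1M|y|^{-B}$, so that
\[
\left|\frac{f'(z)}{f(z)}\right|\leq \frac{BC_1M}{|y|^{B+1}}
\]
by Lemma~\ref{landau}. On the unit circle we have $|1-z^2|=2|y|$, and therefore
\[
\left|(1-z^2)^{B+1}\frac{f'(z)}{f(z)}\right|\leq C_2M .
\]
Since $f'/f$ is holomorphic in $T_1$, this holds inside the circle as well. For $|z|\leq1/2$ we conclude that $|f'(z)/f(z)|\leq C_3M$, and thus $V(z)\leq V(i/2)+C_3M\leq C_4M$.
\end{proof}
\begin{remark}
The use of the maximum principle above is the standard argument for the easy, polynomial case of the Levinson--Sj\"oberg theorem; see~\cite{Rashkovskii} for that theorem. Landau's inequality was already integrated along vertical segments in \cite[Section~3]{BE2019}, and the assertion about the limits $0$ and $\infty$ in the next lemma is essentially \cite[Theorem~1.3]{BE2019}.
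\end{remark}

Convergence of functions will be locally uniform, with respect to the spherical metric in the case of meromorphic functions.
\begin{lemma}\label{jump}
Suppose that a sequence $(f_k)$ in $\G$ has no subsequence converging in~$T_1$. Then, along a subsequence, $M(f_k)\to\infty$ and $\log|f_k|/M(f_k)$ converges in $T_1$ to a harmonic function~$u$. In one of the sectors $S_0$, $S_\infty$ we have $u>0$ and $f_k\to\infty$, and in the other $u<0$ and $f_k\to0$. In particular, $u=0$ on $L_1\cap A$.
\end{lemma}
\begin{proof}
A subsequence on which $M(f_k)$ is bounded would be locally bounded in $T_1$ by Lemma~\ref{bound}. Thus $M(f_k)\to\infty$. By the same lemma we may assume that the harmonic limit $u$ exists, and by Montel's theorem that $(f_k)$ converges in $S_0\cup S_\infty$. Note that $|u(\xi_0)|+|u(\xi_\infty)|=1$. Also, $u$ has a zero, since otherwise $f_k\to0$ or $f_k\to\infty$ in all of~$T_1$. Hence $u$ takes both signs in $S_0\cup S_\infty$.

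If $u$ is positive at a point of one of the sectors, then $f_k\to\infty$ at this point and so, by Hurwitz's theorem, in the whole sector. There we have $u\geq0$, and thus $u>0$ by the minimum principle. Negative values are treated in the same way.
\end{proof}

\begin{proposition}\label{prop}
Suppose that a sequence $(f_k)$ in $\F$ has no subsequence converging in~$A$. Then the rays are equally spaced.

Moreover, along a subsequence there are $M_k\to\infty$ such that $\log|f_k|/M_k$ converges in $T_1$ to a harmonic function which is positive in $S_\infty$, is odd under reflection in $L_1$, and has boundary values $0$ on $(L_0\cup L_\infty)\cap A$.
\end{proposition}
\begin{proof}
Passing to a subsequence, we arrange that for each $a$ either $(f_k)$ converges in $T_a$, or no subsequence does. In the second case we call $L_a$ \emph{singular}. As the $T_a$ cover $A$, there is a singular ray. The maps
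\[
\varphi_0(w)=1-w,\qquad \varphi_1(w)=w,\qquad \varphi_\infty(w)=\frac{w}{w-1}
\]
permute $\{0,1,\infty\}$ and satisfy $\varphi_a(a)=1$. For each singular $L_a$ we apply Lemma~\ref{jump}, with $T_a$ in place of $T_1$, to $(\varphi_a\circ f_k)$. Along a subsequence we obtain a harmonic limit
\[
u_a=\lim_{k\to\infty}\frac{\log|\varphi_a\circ f_k|}{M_{a,k}}\quad\text{in } T_a,
\]
and we see that
\begin{itemize}
\item[$(*)$] the limits of $(f_k)$ on the two sides of a singular ray $L_a$ are the two elements of $\{0,1,\infty\}\setminus\{a\}$.
\end{itemize}
Across a non-singular ray a constant limit persists, by the identity theorem. So $(f_k)$ tends to one of the constants $0,1,\infty$ in each of the three sectors, and the constant changes exactly at the singular rays. If only two constants occurred, then two different rays would separate the same pair of constants, contrary to~$(*)$. Thus all three occur, every ray is singular, and $(*)$ forces $f_k\to a$ in $S_a$ for each~$a$.

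It follows that $\log|\varphi_0\circ f_k|\sim\log|f_k|$ in $S_\infty$. Hence $u_1/u_0=\lim M_{0,k}/M_{1,k}$ is constant in~$S_\infty$. Since $u_0$ vanishes on $L_0\cap A$, the function $u_1$ has boundary values $0$ there. In the same way $u_1/u_\infty$ is constant in $S_0$, so $u_1$ has boundary values $0$ on $L_\infty\cap A$.

As $u_1$ vanishes on $L_1\cap A$, the reflection principle shows that it is odd under reflection in $L_1$, in the largest sector of $T_1$ bisected by~$L_1$. If one of $S_0$, $S_\infty$ were narrower than the other, then $u_1$ would vanish on the mirror image of its outer side. This image lies in the wider sector, where $u_1$ has no zeros. So $S_0$ and $S_\infty$ have the same angle. Replacing $f_k$ by $1-f_k$ gives the same for $S_1$ and~$S_\infty$. This proves both assertions, the second one with the limit~$u_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
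If $\F$ is not normal, Proposition~\ref{prop} applies. Conversely, let the rays be equally spaced. After a rotation, and after passing to reciprocals if necessary, they are the rays of Example~\ref{airy}. The functions $f(kz)$, $k\in\N$, then belong to~$\F$. By~\eqref{airylim}, a limit function would be $0$ on one segment in $A$ and $\infty$ on another, which is impossible.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec3}
Put $\sgn z=z/|z|$ for $z\neq0$, and $\sgn0=0$.
\begin{lemma}\label{triangle}
If $z_1+z_2+z_3=0$, then $|\sgn z_1+\sgn z_2+\sgn z_3|\leq1$.
\end{lemma}
\begin{proof}
Unless all $z_j$ vanish, we may assume that $|z_1|=1$ and $|z_2|,|z_3|\leq1$. Then $|z_2|+|z_3|\geq1$, and so
\[
\Bigl|\sum_j\sgn z_j\Bigr|=\Bigl|\sum_j(\sgn z_j-z_j)\Bigr|\leq(1-|z_2|)+(1-|z_3|)\leq1.\qedhere
\]
\end{proof}

The asymptotic formula for Taylor coefficients in the next proof is that of \cite[Lemma~3.5]{BE2021}.
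\begin{proposition}\label{small}
Let $f$ be a transcendental meromorphic function with only finitely many $a$-points outside $L_a$, for each $a\in\{0,1,\infty\}$. Then the functions $f_n(z)=f(2^nz)$, $n\in\N$, do not form a normal family in $\{z\colon|z|>1/2\}$.
\end{proposition}
\begin{proof}
Suppose that they do. By Marty's theorem their spherical derivatives are uniformly bounded for $1\leq|z|\leq2$, which means that $|f'(z)|/(1+|f(z)|^2)=O(1/|z|)$. The Ahlfors--Shimizu characteristic of $f$ is then $O(\log^2r)$, so $f$ has order~$0$. Hence $f=F/G$, where $F$ and $G$ are entire functions of order $0$ without common zeros. Put $F_0=F$, $F_1=G-F$ and $F_\infty=-G$. The zeros of $F_a$ are the $a$-points of $f$, and
\begin{equation}\label{sum}
F_0+F_1+F_\infty=0.
\end{equation}
As $f$ is transcendental, so are at least two of the~$F_a$.

Write $F_a(z)=\sum_n c_{a,n}z^n$ and define $p_a$ by $|p_a|=1$ and $-1/p_a\in L_a$. We claim that
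\begin{equation}\label{signs}
\sgn c_{a,n}=\gamma_ap_a^n+o(1)\quad\text{as } n\to\infty,
\end{equation}
where $\gamma_a=0$ if $F_a$ is a polynomial and $|\gamma_a|=1$ otherwise. The first case is trivial. In the second, Hadamard's theorem gives
\[
F_a(z/p_a)=(b_0+\dots+b_dz^d)\prod_{k=1}^\infty(1+t_kz),
\]
with $b_d\neq0$, $t_k>0$ and $\sum t_k<\infty$. The Taylor coefficients $e_n$ of the infinite product are the elementary symmetric functions of the~$t_k$. They are positive, and multiplying out shows that $(n+1)e_{n+1}\leq e_1e_n$. Thus $e_{n+1}/e_n\to0$ and
\[
c_{a,n}p_a^{-n}=b_0e_n+\dots+b_de_{n-d}\sim b_de_{n-d}.
\]
This is~\eqref{signs}, with $\gamma_a=\sgn b_d$.

By \eqref{sum}, \eqref{signs} and Lemma~\ref{triangle} we have $|\sum_a\gamma_ap_a^n|\leq1+o(1)$. But the $p_a$ are distinct, so $(p_a\overline{p_b})^n$ has mean value $0$ for $a\neq b$. Therefore
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\Bigl|\sum_a\gamma_ap_a^n\Bigr|^2=\sum_a|\gamma_a|^2\geq2,
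\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f$ be a function as in the theorem, and take $A=\{z\colon|z|>1/2\}$. Then $f_n\in\F$ for large~$n$. By Proposition~\ref{small} the family $\F$ is not normal, so the rays are equally spaced by Theorem~\ref{normal}. The converse follows from Example~\ref{airy}, after a rotation and possibly passing to $1/f$.
\end{proof}

\section{Proof of Theorem~\ref{class}}\label{sec4}
As in~\cite{BE2021}, we determine the harmonic limits explicitly. A three-term inequality takes the place of the P\'olya peaks used there, and the Schwarzian derivative is then read off from the limit.

We use three classical facts. First, by Herglotz's representation, a positive harmonic function in the upper half-plane with boundary values $0$ on $\R\setminus\{0\}$ has the form $\im(\alpha z-\beta/z)$ with $\alpha,\beta\geq0$. Second, where $Q$ is holomorphic, the solutions of $S(f)=Q$ are locally the quotients of linearly independent solutions of
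\begin{equation}\label{ode}
w''+\tfrac12Qw=0.
\end{equation}
Any two such $f$ differ by a M\"obius transformation, and $1/\sqrt{f'}$ and $f/\sqrt{f'}$ solve~\eqref{ode}. The third fact is a case of the Liouville--Green approximation; see \cite[Section~7.4]{Hille} or \cite[Chapter~6]{Olver}.
\begin{lemma}\label{LG}
Let $Q$ be holomorphic for $|z|>r_0$, with $Q(z)=\frac92\kappa^2z+O(z^{-2})$ as $z\to\infty$, where $\kappa>0$. Then~\eqref{ode} has a solution $w$ in $\Omega=\{z\colon|z|>r_0\}\setminus[0,\infty)$ such that
\[
w(z)\sim(-z)^{-1/4}\exp\bigl(-\kappa(-z)^{3/2}\bigr)
\]
as $z\to\infty$, uniformly for $|\arg(-z)|\leq\pi-\varepsilon$, for each $\varepsilon>0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{class}]
Put $Q=S(f)$ and $P(z)=Q(z)/z$. Note that replacing $f(z)$ by $f(\omega z)$ preserves $(a)$ and replaces $P(z)$ by $P(\omega z)$.

Suppose that $(a)$ holds. After a M\"obius transformation, $f$ is as in Proposition~\ref{small}, with $L_1=[0,\infty)$, $L_0=\omega L_1$ and $L_\infty=\overline{\omega}L_1$. Let $T=\{z\neq0\colon|\arg z|<2\pi/3\}$ and $\xi=e^{\pi i/3}$. For large $n$ put
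\[
m_n=\min\bigl\{\log|f_n(\xi)|,\,-\log|f_n(\overline{\xi})|\bigr\}.
\]
By Propositions~\ref{small} and~\ref{prop}, $(m_n)$ is not bounded above. We claim that
\begin{equation}\label{asym}
m_n\to\infty\quad\text{and}\quad\frac{\log|f_n(z)|}{m_n}\to\im z^{3/2}\quad\text{in } T.
\end{equation}

Consider any subsequence along which $m_n\to\infty$, and let $0<r<1$. By Hurwitz's theorem, no further subsequence of $(f_n)$ converges in $T\cap\{z\colon|z|>r\}$. So Proposition~\ref{prop} applies in $\{z\colon|z|>r\}$. Since the limit there is odd and is positive at $\xi$, we may take $M_n=m_n$. Letting $r\to0$ and choosing a diagonal subsequence, we get $\log|f_n|/m_n\to u$ in~$T$. The first fact above yields $u(z)=\im(\alpha z^{3/2}-\beta z^{-3/2})$, with $\alpha,\beta\geq0$ and $\alpha+\beta=u(\xi)=1$. Along this subsequence,
\begin{equation}\label{ratios}
\frac{m_{n+j}}{m_n}\to2^{3j/2}\alpha+2^{-3j/2}\beta\quad\text{for each } j\in\Z.
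\end{equation}
In particular, $(m_{n+1}+m_{n-1})/m_n\to2^{3/2}+2^{-3/2}>3$.

As the original subsequence was arbitrary, there is a $K>0$ such that $m_{n+1}+m_{n-1}>3m_n$ whenever $m_n>K$. Choose $n$ with $m_n>\max\{K,m_{n-1}\}$. Then $m_{n+1}>2m_n$, and by induction this holds for all later indices. Thus $m_n$ eventually increases to~$\infty$. Letting $j\to-\infty$ in~\eqref{ratios}, we see that always $\beta=0$. This proves~\eqref{asym}.

With $g_n=f_n'/f_n$ we now have $g_n/m_n\to-\frac32iz^{1/2}$, and hence
\[
\frac{8^nzP(2^nz)}{m_n^2}=\frac{S(f_n)(z)}{m_n^2}
=\frac{1}{m_n^2}\left(\Bigl(\frac{g_n'}{g_n}\Bigr)'-\frac12\Bigl(\frac{g_n'}{g_n}\Bigr)^2-\frac12g_n^2\right)\to\frac98z
\]
in~$T$. So $P(z)\neq0,\infty$ for large $z$ with $|\arg z|\leq\pi/3$, and $\arg P(z)\to0$ there. The same is true for $P(\omega z)$ and $P(\overline{\omega}z)$, so the restriction on $\arg z$ can be dropped. Thus $\infty$ is not an essential singularity, a pole or a zero of~$P$. Hence $P$ is rational and $0<P(\infty)<\infty$.

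To see that $P$ is real we use Green's identity, in a way which is classical; compare~\cite{Gundersen}. By~\eqref{asym} and Montel's theorem, $f$ has infinitely many $1$-points on~$L_1$. Two large ones, $x_1<x_2$, are zeros of the solution $w=(f-1)/\sqrt{f'}$ of~\eqref{ode}, and so
\[
\frac12\int_{x_1}^{x_2}Q|w|^2dx=\int_{x_1}^{x_2}|w'|^2dx\in\R.
\]
The rational function $\im Q(x)$ of the real variable $x$ therefore has infinitely many zeros, and vanishes identically. Thus $P(z)$ is real, and so is $P(\omega z)$. The two reflections combine to give $P(\omega z)=P(z)$, and $(b)$ follows.

Conversely, suppose that $(b)$ holds, and take $w$ from Lemma~\ref{LG}. Replacing $w(z)$ by $\frac12(w(z)+\overline{w(\overline{z})})$, we may assume that $w$ is real on the negative axis. Both $w(\omega z)$ and $w(\overline{\omega}z)$ solve~\eqref{ode}, and
\begin{equation}\label{g}
g(z):=\frac{w(\omega z)}{w(\overline{\omega}z)}\sim e^{\pi i/6}\exp\bigl(2i\kappa z^{3/2}\bigr)
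\quad\text{as } z\to\infty,\ |\arg z|\leq\frac{\pi}{2}.
\end{equation}
So $g$ is a M\"obius transform of $f$, and extends meromorphically to~$\C$. We have $|g(x)|=1$ for large $x>0$, and hence for all real~$x$.

Let $w^*$ be a solution of~\eqref{ode} in $\Omega$ which is independent of $w$ and real on the negative axis. Then $g=\psi(w/w^*)$ in $\Omega$ with a M\"obius transformation $\psi$, which must map $\R$ into the unit circle. Thus $a:=\psi(0)$ has modulus~$1$. The $a$-points of $g$ in $\Omega$ are the zeros of $w$, so only finitely many $a$-points lie outside the sector $|\arg z|\leq\pi/4$. For large $z=x+iy$ in this sector, \eqref{g} and Cauchy's estimate give
\[
\frac{\partial}{\partial y}\log|g(z)|=-3\kappa\re z^{1/2}+o(1)<0,
\]
so that $|g(z)|=1$ only if $y=0$. Hence all but finitely many $a$-points of $g$ are positive. There are infinitely many of them, since $|g(x)|=1$ and $\arg g(x)\to\infty$ as $x\to+\infty$.

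We have found a value which $f$ takes infinitely often, and with finitely many exceptions only on $[0,\infty)$. The same argument for $f(\omega z)$ and $f(\overline{\omega}z)$ gives such values for the other two rays. The three values are necessarily distinct, which proves~$(a)$.
\end{proof}

\begin{remark}\label{rotation}
For equally spaced rays one of which has argument $\theta$, apply Theorem~\ref{class} to $f(e^{i\theta}z)$. Condition $(b)$ becomes $S(f)(z)=e^{-3i\theta}zR(e^{-3i\theta}z^3)$. This agrees with the condition in \cite[Theorem~1.3]{BE2021} when $e^{3i\theta}$ is real, as it is under the normalization used in the proof there.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BE2019} W.~Bergweiler and A.~Eremenko, Radially distributed values and normal families. Int. Math. Res. Not. IMRN (2019); arXiv:1709.05034.

\bibitem{BE2020} W.~Bergweiler and A.~Eremenko, Radially distributed values and normal families, II. J. Anal. Math. 141 (2020); arXiv:1809.04842.

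\bibitem{BE2021} W.~Bergweiler and A.~Eremenko, Meromorphic functions with three radially distributed values. Comput. Methods Funct. Theory 21 (2021), 671--696. Statements are numbered as in arXiv:2011.05899.

\bibitem{Biernacki} M.~Biernacki, Sur la th\'eorie des fonctions enti\`eres. Bull. Acad. Polon. Sci. Lett. S\'er.~A (1929), 529--590.

\bibitem{Edrei} A.~Edrei, Meromorphic functions with three radially distributed values. Trans. Amer. Math. Soc. 78 (1955), 276--293.

\bibitem{Gundersen} G.~G.~Gundersen, On the real zeros of solutions of $f''+A(z)f=0$ where $A(z)$ is entire. Ann. Acad. Sci. Fenn. Ser. A I Math. 11 (1986), 275--294.

\bibitem{Hayman} W.~K.~Hayman, Meromorphic functions. Clarendon Press, Oxford, 1964.

\bibitem{Hille} E.~Hille, Lectures on ordinary differential equations. Addison-Wesley, Reading, MA, 1969.

\bibitem{Milloux} H.~Milloux, Sur la distribution des valeurs des fonctions enti\`eres d'ordre fini, \`a z\'eros r\'eels. Bull. Sci. Math. (2) 51 (1927), 303--319.

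\bibitem{DLMF} NIST Digital Library of Mathematical Functions, \url{https://dlmf.nist.gov/}.

\bibitem{Olver} F.~W.~J.~Olver, Asymptotics and special functions. Academic Press, New York, 1974.

\bibitem{Rashkovskii} A.~Rashkovskii, Classical and new loglog-theorems. Expo. Math. 27 (2009); arXiv:0710.3538.
\end{thebibliography}
\end{document}
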